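\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\av}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[A short proof of Schauder estimates]{A short proof of the Schauder
estimates for higher-order parabolic systems with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Zhang proved that the Dirichlet problem for a divergence type parabolic
system of order $2m$ is solvable in $C^{\frac{m+a}{2m},m+a}$ when the
coefficients and data are $C^a$ in space and measurable in time. They also proved
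interior and boundary estimates for non-divergence type systems. We derive both
theorems from a single pointwise estimate for weak solutions. The proof uses the
energy inequality, an eigenfunction expansion on an interval, and compactness. It
needs neither $L_p$ theory nor the Schauder theory of any model equation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Schauder theory of higher-order parabolic
systems whose coefficients have no regularity in time. We give a simpler proof of
the two theorems of Dong and Zhang \cite{DZ15}.

There are three standard routes to Schauder estimates: bounds for fundamental
solutions \cite{Kry96}, Campanato's comparison method \cite{Cam66,Sh96}, and
Simon's scaling argument \cite{SL97}, which reduces the estimate to a Liouville
theorem. For second-order scalar equations, Brandt \cite{BA69} found that
interior estimates survive without regularity of the coefficients in time, and
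Lieberman \cite{L92} obtained estimates up to the boundary. Higher-order systems
with such coefficients were treated by Boccia \cite{Bo13} in the whole space, and
in \cite{DZ15} under the Dirichlet condition. Later work concerns the conormal
problem \cite{DZ16}, second-order equations with coefficients of Dini mean
oscillation \cite{DEK}, and piecewise regular coefficients \cite{DLX}.

The operators in question are
\[
\cL u=\sum_{|\alpha|,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta u),\qquad
Lu=\sum_{|\alpha|,|\beta|\le m}A^{\alpha\beta}D^\alpha D^\beta u.
\]
Here $m\ge1$, $u(t,x)\in\bR^n$, $D$ denotes differentiation in $x\in\bR^d$, and
the $A^{\alpha\beta}(t,x)$ are real $n\times n$ matrices. They give rise to the
divergence type system
\begin{equation}\label{div}
u_t+(-1)^m\cL u=\sum_{|\alpha|\le m}D^\alpha f_\alpha
\end{equation}
and the non-divergence type system
\begin{equation}\label{nondiv}
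u_t+(-1)^mLu=f.
\end{equation}
The main theorem of \cite{DZ15} solves the Dirichlet problem for \eqref{div} in
$C^{\frac{m+a}{2m},m+a}$ on a $C^{m,a}$ domain. The second theorem bounds the
H\"older norm of $D^{2m}u$ for \eqref{nondiv}, the purely normal derivative being
excluded at the boundary.

The difficulty lies in boundary regularity for \emph{simple coefficients}, that
is, for operators with no lower-order terms whose coefficients depend on $t$
alone. Differentiation in $t$ is not allowed, and differentiation in the normal
direction destroys the boundary condition. In \cite{DZ15} this regularity is
taken from the half-space $W^{1,2m}_p$ estimates of Dong and Kim \cite{DK11} with
large $p$, which rest on boundary mean oscillation estimates and the
Fefferman--Stein theorem. Campanato's method is then applied to the tangential,
mixed, and normal derivatives in turn. Further arguments give the regularity in
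$t$ and the non-divergence case. Existence comes from the method of continuity,
starting from the Schauder theory of the polyharmonic heat equation. We know of
no other proof in this generality.

Our argument has three steps. The first is a Liouville theorem for simple
coefficients: an ancient solution in the half space, with zero Dirichlet data and
growth of order $s<2m$, is a polynomial in $x$ independent of $t$. Tangential
differentiation reduces this to the system
\[
w_t+A(t)(-1)^mD^{2m}w=0
\]
in one space variable. There the eigenfunctions of the scalar operator
$(-1)^mD^{2m}$ separate the variables, however rough the matrix $A(t)$ is. In the
second step, a blow-up argument turns the Liouville theorem into an approximation
of weak solutions by polynomials, to any non-integer order $s<2m$. In the third
step we freeze the coefficients. The choice $s=m+a$ gives the divergence case,
including the regularity in $t$. The choice $s=2m-1+a$, applied to a derivative
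of $u$, gives the non-divergence case. Because the estimates hold for weak
solutions, existence follows from the $L_2$ theory. The price of using
compactness is that the constants are not explicit.

The general scheme is Simon's \cite{SL97}. The form of the blow-up that we use,
with least squares polynomials independent of $t$, is due to Serra \cite{Se15}.
Its boundary version, and the reduction of a half-space Liouville theorem to one
dimension, appear for nonlocal equations in \cite{RS16,FR17}. Liouville theorems
are obtained from iterated Caccioppoli inequalities in \cite{AFV}, among other
places. Pointwise estimates by polynomial approximation go back to Calder\'on and
Zygmund \cite{CZ61}; see \cite{Han98} for parabolic equations. Approximation by
solutions of systems with coefficients $A(t)$ is used in partial regularity
theory \cite{AS19}. Finally, Dong and Kim \cite{DK11} observed that, for a
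special system, the normal derivatives of solutions vanish on the boundary in a
periodic pattern. Our Lemma \ref{oned} exploits the same structure. What we add
is that this one-dimensional lemma can replace the whole $L_p$ theory, and that
one pointwise estimate then yields both theorems.

Section \ref{sec2} contains the notation and the statements, and Section
\ref{sec3} the standard tools. The three steps above are carried out for
\eqref{div} in Section \ref{sec4}. Theorem \ref{thm1} is proved in Section
\ref{sec5} and Theorem \ref{thm2} in Section \ref{sec6}.

\section{Main results}\label{sec2}

We write $X=(t,x)$, $x=(x',x_d)$, $|X|=\max\{|t|^{\frac1{2m}},|x|\}$, and
$\bR^d_+=\{x_d>0\}$. Let $B_r(x)$ be the open ball of radius $r$ about $x$, and
let
\[
Q_r(X)=(t-r^{2m},t)\times B_r(x),\qquad
Q_r^+(X)=Q_r(X)\cap(\bR\times\bR^d_+).
\]
The center is omitted when it is the origin. For $\cD\subset\bR^{d+1}$ and
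$a,b\in(0,1)$, put
\[
[f]_{b,a,\cD}=\sup\frac{|f(t,x)-f(\tau,y)|}{|t-\tau|^b+|x-y|^a},\qquad
[f]^*_{a,\cD}=\sup\frac{|f(t,x)-f(t,y)|}{|x-y|^a},
\]
with the suprema taken over pairs of distinct points of $\cD$. The space
$C^{a*}$ consists of the measurable functions for which
$\|f\|^*_{a,\cD}=\|f\|_{L_\infty(\cD)}+[f]^*_{a,\cD}$ is finite. For a
non-integer $s\in(0,2m)$, the space $C^{\frac s{2m},s}(\cD)$ has the norm
\[
\|f\|_{\frac s{2m},s,\cD}=\sum_{|\gamma|<s}\Big(\|D^\gamma f\|_{L_\infty(\cD)}
+[D^\gamma f]_{\frac{s-|\gamma|}{2m},\,s-\lfloor s\rfloor,\,\cD}\Big).
\]

All coefficients in this paper are measurable, satisfy $|A^{\alpha\beta}|\le K$,
and obey the Legendre--Hadamard condition with a constant $\lambda>0$:
\begin{equation}\label{LH}
\sum_{|\alpha|=|\beta|=m}\eta^\alpha\eta^\beta A^{\alpha\beta}\xi\cdot\xi
\ge\lambda|\xi|^2|\eta|^{2m},\qquad \xi\in\bR^n,\ \eta\in\bR^d.
\end{equation}
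Divergence type systems are understood in the sense of distributions.

The two statements below are Theorems 2.1 and 2.2 of \cite{DZ15}. We begin with
the Dirichlet problem in a cylinder.

\begin{theorem}\label{thm1}
Let $a\in(0,1)$ and $T\in(0,\infty)$, let $\Omega$ be a bounded $C^{m,a}$ domain,
and set $\Omega_T=(0,T)\times\Omega$. Suppose that $A^{\alpha\beta}\in C^{a*}$,
that $f_\alpha\in C^{a*}$ for $|\alpha|=m$ and $f_\alpha\in L_\infty$ for
$|\alpha|<m$, and that $g$ is smooth on $\bR^{d+1}$. Then exactly one function
$u\in C^{\frac{m+a}{2m},m+a}(\overline{\Omega_T})$ satisfies \eqref{div} in
$\Omega_T$ together with
\[
D^ju=D^jg\ \text{ on }[0,T)\times\partial\Omega\quad(0\le j<m),\qquad
u=g\ \text{ on }\{0\}\times\Omega.
\]
Moreover,
\begin{equation}\label{main}
\|u\|_{\frac{m+a}{2m},m+a,\Omega_T}\le C\big(\|u\|_{L_2(\Omega_T)}+F+G\big),
\end{equation}
where $C=C(d,n,m,\lambda,K,\|A^{\alpha\beta}\|_a^*,\Omega,a)$ and, with all norms
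taken over $\Omega_T$,
\begin{align*}
F&=\sum_{|\alpha|=m}[f_\alpha]_a^*+\sum_{|\alpha|<m}\|f_\alpha\|_{L_\infty},\\
G&=\sum_{|\alpha|=m}\|D^\alpha g\|_a^*+\sum_{|\alpha|<m}\|D^\alpha g\|_{L_\infty}
+\|g_t\|_{L_\infty}.
\end{align*}
\end{theorem}

The second theorem gives a priori estimates in the non-divergence case.

\begin{theorem}\label{thm2}
Let $a\in(0,1)$, $R\in(0,1]$, $A^{\alpha\beta},f\in C^{a*}$, and
$u\in C^\infty(\bR^{d+1})$. The following hold with
$C=C(d,n,m,\lambda,K,\|A^{\alpha\beta}\|_a^*,R,a)$.

\noindent I. If $u$ satisfies \eqref{nondiv} in $Q_{4R}$, then
\[
\|u_t\|^*_{a,Q_R}+\|D^{2m}u\|_{\frac a{2m},a,Q_R}
\le C\big(\|f\|^*_{a,Q_{4R}}+\|u\|_{L_2(Q_{4R})}\big).
\]

\noindent II. If $u$ satisfies \eqref{nondiv} in $Q^+_{4R}$, and $D^ju=0$ on
$Q_{4R}\cap\{x_d=0\}$ for $0\le j<m$, then
\[
[D_{x'}D^{2m-1}u]_{\frac a{2m},a,Q_R^+}
\le C\Big([f]^*_{a,Q^+_{4R}}+\sum_{j\le2m}\|D^ju\|_{L_\infty(Q^+_{4R})}\Big).
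\]
\end{theorem}

The constant in \eqref{main} does not depend on $T$, and no compatibility between
$f_\alpha$ and $g$ is required. Unbounded domains are covered in Remark
\ref{unbounded}.

\section{Technical preparation}\label{sec3}

Apart from the basic properties of Sobolev and H\"older spaces and the spectral
theorem for compact operators, we quote three classical facts. Let $\Omega$ be a
bounded Lipschitz domain, and let $V=\mathring W^m_2(\Omega)$ be the closure of
$C_0^\infty(\Omega)$ in $W^m_2(\Omega)$.

\begin{enumerate}
\item[(a)] \emph{G\aa rding's inequality} \cite[\S6.5]{Mo66}. If
$A^{\alpha\beta}\in C^{a*}$, then for $v\in V$,
\[
\langle(-1)^m\cL v,v\rangle\ge c\|v\|_{W^m_2(\Omega)}^2-C\|v\|^2_{L_2(\Omega)},
\]
with $c,C>0$ depending on the same quantities as the constant in \eqref{main}.

\item[(b)] \emph{Lions' theorem} \cite[Chap.~3]{LM72}. A function
$v\in L_2(0,T;V)$ with $v_t\in L_2(0,T;V^*)$ is continuous in $t$ with values in
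$L_2(\Omega)$, and $\frac d{dt}\|v\|^2_{L_2(\Omega)}=2\langle v_t,v\rangle$. If
the inequality in (a) holds and $f_\alpha\in L_2(\Omega_T)$, then \eqref{div} has
exactly one solution in this class with $v(0,\cdot)=0$.

\item[(c)] \emph{The Aubin--Lions lemma} \cite[Corollary~4]{Si87}. A bounded
sequence in $L_2(0,T;W_2^m(\Omega))$ whose time derivatives are bounded in
$L_2(0,T;V^*)$ is precompact in $L_2(\Omega_T)$.
\end{enumerate}

To treat the interior and the boundary together, let $H$ be either $\bR^d$ or
$\bR^d_+$. The \emph{tangential} variables are $x_1,\dots,x_d$ in the first case
and $x_1,\dots,x_{d-1}$ in the second. For $X\in\bR\times\overline H$ put
$\cQ_r(X)=Q_r(X)\cap(\bR\times H)$. A \emph{solution} of a divergence type system
in $\cQ_r$ is a distributional solution with $D^ju\in L_2(\cQ_r)$ for $j\le m$.
If $H=\bR^d_+$, we also require that $D^ju$ have zero trace on $\{x_d=0\}$ for
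$j<m$. Systems with simple coefficients are written
\begin{equation}\label{simple}
u_t+(-1)^m\cL_0u=\sum_{|\alpha|\le m}D^\alpha h_\alpha,\qquad
\cL_0=\sum_{|\alpha|=|\beta|=m}A^{\alpha\beta}(t)D^\alpha D^\beta.
\end{equation}

With $\nu=(d+2m)/2$, define
\begin{gather*}
\av{u}_{r,X}=r^{-\nu}\|u\|_{L_2(\cQ_r(X))},\\
N_{r,X}(u)=\sum_{j\le m}r^j\av{D^ju}_{r,X},\qquad
\Gamma_{r,X}(h)=\sum_{|\alpha|\le m}r^{2m-|\alpha|}\av{h_\alpha}_{r,X},
\end{gather*}
and omit $X$ when $X=0$. The substitution $u(\rho^{2m}t,\rho x)$ preserves the
class of systems \eqref{simple}, with the same $\lambda$ and $K$. The three
quantities for the new system at radius $r$ equal those for the old one at radius
$\rho r$.

A \emph{polynomial} will always be an $\bR^n$-valued polynomial in $x$,
independent of $t$. If $P$ has degree at most $\ell<2m$, then
\begin{equation}\label{poly}
\sum_{j\ge0}R^j\sup_{B_R(x)}|D^jP|\le C(R/r)^\ell\av{P}_{r,X},\qquad 0<r\le R.
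\end{equation}
This follows by scaling from the equivalence of norms in finite dimensions,
because $B_r(x)\cap H$ contains the upper half of $B_r(x)$. For real $s<2m$, let
$\cP_s$ be the space of polynomials of degree at most $s$ which, if $H=\bR^d_+$,
are divisible by $x_d^m$. Thus $\cP_s=\{0\}$ for $s<0$. Every element of $\cP_s$
is a solution of every system \eqref{simple} with $h=0$.

The next two lemmas are versions of Campanato's criterion and Caccioppoli's
inequality. We include their proofs.

\begin{lemma}\label{campanato}
Let $s\in(0,2m)$ be a non-integer, $R\le1$, and $\av{u}_{2R}\le M$. Suppose that
for each $X\in\overline{\cQ_R}$ there is a polynomial $P_X$ of degree at most $s$
with $\av{u-P_X}_{r,X}\le Mr^s$ for $0<r\le R$. Then, after modification on a
null set,
\[
\|u\|_{\frac s{2m},s,\cQ_R}\le C(d,n,m,s,R)M.
\]
\end{lemma}

\begin{proof}
By \eqref{poly} with $r=R$, the coefficients of $P_X$ are bounded by $CM$. Let
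$X=(t,x)$ and $Y=(\tau,y)$ be distinct points of $\overline{\cQ_R}$, and let
$r=|X-Y|$. For $|\gamma|<s$ we claim that
\begin{equation}\label{jets}
|D^\gamma P_X-D^\gamma P_Y|\le CMr^{s-|\gamma|}\quad\text{at both $x$ and $y$.}
\end{equation}
This is clear if $r>R/2$. Otherwise assume, by symmetry, that $\tau\le t$. Then
$\cQ_r(Y)\subset\cQ_{2r}(X)$, so $\av{P_X-P_Y}_{r,Y}\le CMr^s$, and \eqref{poly}
gives \eqref{jets}.

Set $u_\gamma(X)=D^\gamma P_X(x)$. Then $|u_\gamma|\le CM$, and by \eqref{jets},
\[
|u_\gamma(X)-u_\gamma(Y)|\le CM\big(|X-Y|^{s-|\gamma|}+|x-y|\big).
\]
It remains to see that $u_\gamma=D^\gamma u$. Lebesgue's differentiation theorem
gives $u_0=u$ a.e. If $s-|\gamma|>1$, then \eqref{jets} with $\tau=t$ shows that
$u_\gamma(t,y)=D^\gamma P_X(y)+o(|y-x|)$. Hence
$D_iu_\gamma(X)=D_iD^\gamma P_X(x)$, and induction on $|\gamma|$ finishes the
proof.
\end{proof}

\begin{lemma}\label{cacc}
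Let $u$ be a solution of \eqref{simple} in $\cQ_r$, and let $\theta\in(0,1)$.
Then
\begin{equation}\label{eqcacc}
N_{\theta r}(u)\le C\big(\av{u}_r+\Gamma_r(h)\big),\qquad
C=C(d,n,m,\lambda,K,\theta).
\end{equation}
If $h=0$ and $x_i$ is tangential, then $D_iu$ is a solution in $\cQ_{\theta r}$.
\end{lemma}

\begin{proof}
We may take $r=1$. Choose $\zeta\in C_0^\infty((-1,1)\times B_1)$ with
$0\le\zeta\le1$ and $\zeta=1$ on $Q_\theta$. Put
$I_j=\|\zeta^jD^ju\|_{L_2(\cQ_1)}$ and $J=\sum_{j<m}I_j$. Plancherel's theorem
and \eqref{LH}, applied for a.e.\ $t$ to the zero extension of $\zeta^mu$, give
\[
\sum_{|\alpha|=|\beta|=m}\int_{\cQ_1}
A^{\alpha\beta}D^\beta(\zeta^mu)\cdot D^\alpha(\zeta^mu)
\ge c\int_{\cQ_1}|D^m(\zeta^mu)|^2.
\]
For $|\alpha|=m$, both $\zeta^mD^\alpha u$ and $\zeta^{-m}D^\alpha(\zeta^{2m}u)$
differ from $D^\alpha(\zeta^mu)$ by at most $CJ$ in $L_2(\cQ_1)$. Now test
\eqref{simple} with $\zeta^{2m}u$, which is justified by the identity in (b) for
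$\zeta^mu$. The term with $u_t$ is at least $-CI_0^2$, so
\[
I_m^2\le C\big(J+\Gamma_1(h)\big)(I_m+J),\qquad\text{and hence}\qquad
I_m\le C\big(J+\Gamma_1(h)\big).
\]
For $0<j<m$, one integration by parts gives $I_j^2\le CI_{j-1}(I_{j+1}+I_j)$. By
induction on $j$, we get $I_j\le\varepsilon I_{j+1}+C_\varepsilon I_0$ for every
$\varepsilon>0$. Thus $J\le\varepsilon I_m+C_\varepsilon I_0$, and \eqref{eqcacc}
follows.

If $h=0$, the difference quotients of $u$ in $x_i$ are solutions in any fixed
smaller cylinder, and are bounded there in $L_2$. Apply \eqref{eqcacc} to them
and pass to the weak limit.
\end{proof}

\section{Estimates for divergence type systems}\label{sec4}

The goal of this section is the following local estimate for weak solutions. It
contains both the interior and the boundary case.

\begin{proposition}\label{local}
Let $a\in(0,1)$, $R\le1$, and $A^{\alpha\beta}\in C^{a*}$. Let $u$ be a solution
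of \eqref{div} in $\cQ_{2R}$, and define $F$ as in Theorem \ref{thm1} with norms
over $\cQ_{2R}$. Then
\[
\|u\|_{\frac{m+a}{2m},m+a,\cQ_{\theta R}}
\le C\Big(\sum_{j\le m}\|D^ju\|_{L_2(\cQ_{2R})}+F\Big),
\]
where $\theta=\theta(d,m,a)\in(0,1)$ and
$C=C(d,n,m,\lambda,K,\|A^{\alpha\beta}\|^*_a,R,a)$.
\end{proposition}

\subsection{A Liouville theorem}
We start with homogeneous systems on the half line.

\begin{lemma}\label{oned}
Let $d=1$ and $H=\bR_+$, and let $w$ be a solution of \eqref{simple} in
$\cQ_{2r}$ with $h=0$. Then
\[
\|D^{2m}w\|_{L_\infty(\cQ_{r/2})}\le C(n,m,\lambda,K)\,r^{-2m}\av{w}_{2r}.
\]
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $\av{w}_2=1$. With $\Lambda=(-1)^mD^{2m}$, the
system reads $w_t+A(t)\Lambda w=0$, where $A(t)\xi\cdot\xi\ge\lambda|\xi|^2$.
Take a smooth function $\zeta(x)$ equal to $1$ for $x\le1/2$ and to $0$ for
$x\ge3/4$. Then $z=\zeta w$ belongs to $L_2(-1,0;\mathring W^m_2(0,1))$, and
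\[
z_t+A(t)\Lambda z=\phi,\qquad
\phi:=A(t)\big(\Lambda(\zeta w)-\zeta\Lambda w\big).
\]
The function $\phi$ is supported in $\{1/2\le x\le3/4\}$, away from the boundary.
Repeated use of the interior case of Lemma \ref{cacc} bounds every $x$-derivative
of $w$ in $L_2((-1,0)\times(1/2,3/4))$. Therefore
$\|\Lambda^2\phi\|_{L_2(\cQ_1)}\le C$.

The scalar space $L_2(0,1)$ has an orthonormal basis of functions
$e_k\in\mathring W^m_2(0,1)$ with $\Lambda e_k=\mu_ke_k$ and
$0<\mu_1\le\mu_2\le\cdots$. Let $z_k(t),\phi_k(t)\in\bR^n$ be the coefficients of
$z(t,\cdot)$ and $\phi(t,\cdot)$ in this basis. Since $\phi(t,\cdot)$ has compact
support in $(0,1)$, the coefficients of $\Lambda^2\phi$ are $\mu_k^2\phi_k$.
Testing the system with $e_k$ gives
\[
z_k'+\mu_kA(t)z_k=\phi_k,\qquad\text{so that}\qquad
|z_k|'\le-\lambda\mu_k|z_k|+|\phi_k|\quad\text{a.e.}
\]
For $t\in(-1/4,0)$ and $\tau\in(-1,-1/2)$, it follows that
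\[
|z_k(t)|\le e^{-\lambda\mu_k/4}|z_k(\tau)|+\int_{-1}^0|\phi_k|.
\]
Multiply by $\mu_k^2$, square, average in $\tau$, and sum in $k$. Since
$\mu^2e^{-\lambda\mu/4}\le C$ for $\mu>0$, Parseval's identity yields
\[
\sum_k\mu_k^4|z_k(t)|^2
\le C\|z\|^2_{L_2(\cQ_1)}+C\|\Lambda^2\phi\|^2_{L_2(\cQ_1)}\le C.
\]
The series $z=\sum z_ke_k$ can be differentiated termwise in $x$ in the sense of
distributions. So for a.e.\ $t\in(-1/4,0)$, both $\Lambda z(t,\cdot)$ and
$\Lambda^2z(t,\cdot)$ have $L_2(0,1)$ norm at most $C$. This bounds
$\Lambda z(t,\cdot)$ in $W_2^{2m}(0,1)$, and hence in $L_\infty(0,1)$. As $z=w$
on $\cQ_{1/2}$, we are done.
\end{proof}

\begin{lemma}\label{liouville}
Let $s<2m$ be a real number. Suppose that $u$ is a solution of \eqref{simple}
with $h=0$ in every $\cQ_R$, and that $\av{u}_R=O(R^s)$ as $R\to\infty$. Then
$u\in\cP_s$.
\end{lemma}

\begin{proof}
If $s<-\nu$, then $\|u\|_{L_2(\cQ_R)}\to0$, so $u=0$. It therefore suffices to
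deduce the assertion for $s$ from the assertion for $s-1$.

Let $x_i$ be tangential. By Lemma \ref{cacc}, $D_iu$ is a solution and
$\av{D_iu}_R=O(R^{s-1})$. Hence $D_iu\in\cP_{s-1}$. Let $\bar x$ be the point $x$
with its tangential coordinates replaced by zero, and put
\[
P(x)=\sum_{x_i\text{ tangential}}x_i\int_0^1
(D_iu)\big(\bar x+\sigma(x-\bar x)\big)\,d\sigma.
\]
Then $P\in\cP_s$, and $P$ has the same tangential derivatives as $u$. Thus
$w=u-P$ is a solution with $\av{w}_R=O(R^s)$ that does not depend on the
tangential variables.

If $H=\bR^d$, then $Dw=0$. If $H=\bR^d_+$, then $w(t,x_d)$ solves a
one-dimensional system of the form \eqref{simple} and has growth of order $s$ in
the one-dimensional sense. Lemma \ref{oned} with $r\to\infty$ then gives
$D_d^{2m}w=0$. In both cases $D^{2m}w=0$, so $w_t=0$ by the system, and $w$ is a
polynomial. Its growth and the boundary condition place it in $\cP_s$.
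\end{proof}

\subsection{Pointwise estimates}
We now allow a right-hand side. In this subsection the exponent $s$ may be
negative.

\begin{lemma}\label{point}
Let $s<2m$ be a non-integer, and let $u$ be a solution of \eqref{simple} in
$\cQ_{r_0}$ with
\[
N_{r_0}(u)\le Mr_0^s,\qquad \Gamma_r(h)\le Mr^s\quad(0<r\le r_0).
\]
Then there is $P\in\cP_s$ such that $N_r(u-P)\le CMr^s$ for $0<r\le r_0$, where
$C=C(d,n,m,\lambda,K,s)$.
\end{lemma}

\begin{proof}
By scaling, assume $r_0=M=1$. It is enough to consider radii that are integer
powers of $2$, and all radii in this proof are of that form. Let $P_r$ be the
orthogonal projection of $u$ onto $\cP_s$ in $L_2(\cQ_r)$, and let
$E(r)=\av{u-P_r}_r$. Then
$\av{P_{2\rho}-P_\rho}_\rho\le E(\rho)+2^\nu E(2\rho)$. We sum over
$r\le\rho<R$, using \eqref{poly} with $\ell=\lfloor s\rfloor<s$. For
$r\le R\le1$ this gives
\begin{equation}\label{tele}
\av{u-P_r}_R\le C\sum_{r\le\rho\le R}(R/\rho)^\ell E(\rho)
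\le CR^s\max_{r\le\rho\le1}\rho^{-s}E(\rho).
\end{equation}

We claim that $E(r)\le Cr^s$ for all $r\le1$. Suppose not. Then for each integer
$k\ge1$ there is a solution $u_k$ satisfying the hypotheses, with coefficients
$A_k^{\alpha\beta}$, such that $E_k(r)>kr^s$ for some $r$. Let $r_k$ be the
largest such $r$. Since $E_k(r)\le r^{-\nu}$, we have $r_k\to0$. Define
\[
v_k(t,x)=\frac{(u_k-P_{k,r_k})(r_k^{2m}t,r_kx)}{E_k(r_k)}.
\]
By construction,
\begin{equation}\label{normal}
\av{v_k}_1=1,\qquad v_k\perp\cP_s\ \text{ in }L_2(\cQ_1).
\end{equation}
The function $v_k$ is a solution in $\cQ_{1/r_k}$ of a system \eqref{simple},
with coefficients $\tilde A_k^{\alpha\beta}(t)=A_k^{\alpha\beta}(r_k^{2m}t)$ and
rescaled data $\tilde h_k$. For $u_k$ and $r=r_k$, the maximum in \eqref{tele} is
attained at $\rho=r_k$ and exceeds $k$. Therefore
\[
\av{v_k}_R\le CR^s,\qquad \Gamma_R(\tilde h_k)\le R^s/k
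\qquad(1\le R\le1/r_k).
\]

Fix $R$. For large $k$, Lemma \ref{cacc} bounds $N_R(v_k)$ independently of $k$,
and the system then bounds $\partial_tv_k$ as required in (c). Along a diagonal
subsequence, $v_k\to v$ strongly and $D^jv_k\to D^jv$ weakly in every
$L_2(\cQ_R)$, for $j\le m$. We may also assume that $\tilde A_k^{\alpha\beta}$
converges weakly-$*$ in $L_\infty$ on each bounded subinterval of $(-\infty,0)$.
The limits $\tilde A^{\alpha\beta}(t)$ are bounded by $K$ and satisfy \eqref{LH},
which is a family of linear inequalities. Since $v_k$ converges strongly,
\[
\int\tilde A_k^{\alpha\beta}v_k\cdot D^{\alpha+\beta}\varphi\to
\int\tilde A^{\alpha\beta}v\cdot D^{\alpha+\beta}\varphi
\]
for every test function $\varphi$. Zero traces are preserved under weak
convergence. Hence $v$ satisfies the hypotheses of Lemma \ref{liouville}, and
$v\in\cP_s$. But \eqref{normal} also holds for $v$. This contradiction proves the
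claim.

Now \eqref{tele} gives $\av{u-P_r}_R\le CR^s$ for $r\le R\le1$. Taking $R=1$, we
see that the $P_r$ are bounded in the finite-dimensional space $\cP_s$. Any limit
point $P$ as $r\to0$ satisfies $\av{u-P}_R\le CR^s$ for all $R\le1$. Lemma
\ref{cacc}, applied to $u-P$, gives the conclusion for $r\le1/2$. For $r=1$ it
follows from $N_1(u)\le1$ and $\av{P}_1\le C$.
\end{proof}

Combining the interior and boundary cases of this lemma gives the estimate from
which both theorems will follow.

\begin{proposition}\label{key}
Let $s<2m$ be a non-integer, $R\le1$, and $N_{3R}(u)\le M$. Suppose that for each
$X\in\overline{\cQ_R}$ the function $u$ is a solution in $\cQ_{3R}$ of a system
\eqref{simple}, which may depend on $X$, with
\[
\Gamma_{r,X}(h)\le Mr^s\qquad(0<r\le2R).
\]
Then for each $X\in\overline{\cQ_R}$ there is a polynomial $P_X$ of degree at
most $s$ with
\begin{equation}\label{approx}
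N_{r,X}(u-P_X)\le CMr^s\qquad(0<r\le R).
\end{equation}
If $s>0$, then also $\|u\|_{\frac s{2m},s,\cQ_R}\le CM$. Here
$C=C(d,n,m,\lambda,K,s,R)$.
\end{proposition}

\begin{proof}
If $H=\bR^d$ or $x_d=0$, then Lemma \ref{point} gives \eqref{approx}, even for
$r\le2R$. Otherwise let $\rho=x_d\in(0,R]$ and $X'=(t,x',0)$. For
$\rho\le r\le R$ we have $\cQ_r(X)\subset\cQ_{2r}(X')$, so
\[
N_{r,X}(u-P_{X'})\le CMr^s\qquad(\rho\le r\le R).
\]
In the full cylinder $Q_\rho(X)$, the function $u-P_{X'}$ satisfies the system
attached to $X$. The interior case of Lemma \ref{point} provides a polynomial $P$
of degree at most $s$ with
\[
N_{r,X}(u-P_{X'}-P)\le CMr^s\qquad(0<r\le\rho).
\]
The two bounds at $r=\rho$ give $\av{P}_{\rho,X}\le CM\rho^s$. By \eqref{poly},
$N_{r,X}(P)\le CMr^s$ for $r\ge\rho$. Thus $P_X=P_{X'}+P$ satisfies
\eqref{approx}. The last assertion follows from Lemma \ref{campanato}.
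\end{proof}

\subsection{Variable coefficients}
We freeze the coefficients and apply Proposition \ref{key} finitely many times,
raising the exponent each time.

\begin{proof}[Proof of Proposition \ref{local}]
Let $M=N_{2R}(u)+F$. For $\rho\le R$, let $S(s,\rho)$ be the statement that each
$X_0\in\overline{\cQ_\rho}$ has a polynomial $P_{X_0}$ of degree at most $m$ with
\[
N_{r,X_0}(u-P_{X_0})\le CMr^s\qquad(0<r\le\rho).
\]
The statement $S(-\nu,R)$ holds with $P_{X_0}=0$.

Assume $S(s,\rho)$ for some $s\le m$, and fix
$X_0=(t_0,x_0)\in\overline{\cQ_\rho}$. Taking $r=\rho$ shows that the
coefficients of $P_{X_0}$ are bounded by $CM$. Put
$c_\beta=D^\beta P_{X_0}(x_0)$. For $r\le\rho$ we then have
\begin{equation}\label{known}
\begin{aligned}
\av{D^\beta u}_{r,X_0}&\le CMr^{s-m}&&(|\beta|\le m),\\
\av{D^\beta u-c_\beta}_{r,X_0}&\le CMr^{s-m+1}&&(|\beta|<m).
\end{aligned}
\end{equation}
Let $\cL_0$ have the coefficients $A^{\alpha\beta}(t,x_0)$,
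$|\alpha|=|\beta|=m$. Spatial derivatives annihilate functions of $t$ alone, so
$u$ satisfies \eqref{simple} with
\begin{align*}
h_\alpha={}&f_\alpha-f_\alpha(t,x_0)
-(-1)^m\sum_{|\beta|\le m}
\big(A^{\alpha\beta}-A^{\alpha\beta}(t,x_0)\big)D^\beta u\\
&-(-1)^m\sum_{|\beta|<m}A^{\alpha\beta}(t,x_0)(D^\beta u-c_\beta)
\end{align*}
for $|\alpha|=m$, and
$h_\alpha=f_\alpha-(-1)^m\sum_{|\beta|\le m}A^{\alpha\beta}D^\beta u$ for
$|\alpha|<m$. By \eqref{known}, $\av{h_\alpha}_{r,X_0}$ is at most
$CMr^{s-m+a}$ in the first case and $CMr^{s-m}$ in the second. Hence
\begin{equation}\label{gain}
\Gamma_{r,X_0}(h)\le CMr^{s+a}\qquad(0<r\le\rho).
\end{equation}
Proposition \ref{key}, with $\rho/2$ in place of $R$, now yields $S(s',\rho/2)$
for every non-integer $s'\le s+a$.

After a number of steps depending only on $d$, $m$, and $a$, the exponent exceeds
$m$. So $S(m,2\theta R)$ holds for some $\theta=\theta(d,m,a)$. Then \eqref{gain}
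holds with the exponent $m+a<2m$, and the last assertion of Proposition \ref{key}
gives the desired estimate.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

We construct the weak solution and apply Proposition \ref{local} to it.

\medskip\noindent\emph{Step 1. Reduction to zero boundary values.}
First note that
\begin{equation}\label{g}
\|g\|_{\frac{m+a}{2m},m+a,\Omega_T}\le CG.
\end{equation}
Only the increments in time with $r=|t-\tau|^{\frac1{2m}}\le1$ need comment. For
these, apply the interpolation inequality
\[
\|D^j\phi\|_{L_\infty(\Omega)}
\le Cr^{m+a-j}\|\phi\|_{C^{m,a}(\overline\Omega)}
+Cr^{-j}\|\phi\|_{L_\infty(\Omega)}\qquad(j\le m)
\]
to $\phi=g(t,\cdot)-g(\tau,\cdot)$, which satisfies $|\phi|\le Gr^{2m}$.

The problem for $v=u-g$ is \eqref{div} with zero initial and boundary values and
with the data
\[
\tilde f_\alpha=f_\alpha-(-1)^m\sum_{|\beta|\le m}A^{\alpha\beta}D^\beta g
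-1_{\alpha=0}\,g_t.
\]
Fix $x_*\in\Omega$. For $|\alpha|=m$ we subtract $\tilde f_\alpha(t,x_*)$ from
$\tilde f_\alpha$, which does not change the system. Then
\[
\sum_{|\alpha|=m}\|\tilde f_\alpha\|_a^*
+\sum_{|\alpha|<m}\|\tilde f_\alpha\|_{L_\infty}\le C(F+G).
\]

\medskip\noindent\emph{Step 2. The weak solution.}
By (a) and (b), the problem for $v$ has exactly one solution in the class
described in (b). If $u$ is a solution as in the theorem, then $u-g$ belongs to
that class. This proves uniqueness. For existence, let $v$ be the weak solution
and put $u=v+g$.

Extend $v$ and $\tilde f_\alpha$ by zero to $t\le0$, and extend the coefficients
periodically in $t$. Since no regularity in time is assumed, all the bounds
persist. Since $v(0,\cdot)=0$, the system holds in $(-\infty,T)\times\Omega$. For
$t_0\le T$, test it with $\chi(t)^2v$, where the cutoff $\chi$ vanishes for
$t\le t_0-2$ and equals $1$ for $t\ge t_0-1$. By (a),
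\begin{equation}\label{energy}
\begin{aligned}
\sum_{j\le m}\|D^jv\|_{L_2((t_0-1,t_0)\times\Omega)}
&\le C\big(\|v\|_{L_2((t_0-2,t_0)\times\Omega)}+F+G\big)\\
&\le CM,
\end{aligned}
\end{equation}
where $M=\|u\|_{L_2(\Omega_T)}+F+G$ and $C$ is independent of $t_0$ and $T$.

\medskip\noindent\emph{Step 3. Regularity.}
Near a boundary point, after a rigid motion, $\Omega$ is given by $x_d>\psi(x')$
with $\psi\in C^{m,a}$. The change of variables $y=(x',x_d-\psi(x'))$ has
Jacobian $1$, so it does not affect the term $v_t$ in the weak formulation. For
$|\alpha|\le m$, the chain rule gives
\begin{equation}\label{chain}
D_x^\alpha=\sum_{|\gamma|\le|\alpha|}b_{\alpha\gamma}(y)D_y^\gamma,\qquad
b_{\alpha\gamma}\in C^a.
\end{equation}
Substitute this for the derivatives of $v$ and of the test function. The result
is a system of the form \eqref{div} in a half cylinder, with coefficients in
$C^{a*}$. Its data of order $m$ involve only the $\tilde f_\alpha$ with
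$|\alpha|=m$, so they are in $C^{a*}$ too. Its principal symbol at $\eta$ is the
old one at $(\partial y/\partial x)^{T}\eta$, so \eqref{LH} holds with a constant
depending on $\lambda$, $m$, and $\Omega$. The zero traces are preserved.

Thus Proposition \ref{local} applies in these coordinates, and \eqref{chain}
carries its conclusion back to the variable $x$. Near interior points it applies
directly. By \eqref{energy} and the compactness of $\overline\Omega$, there is
$\delta=\delta(d,m,a,\Omega)>0$ such that
\[
\|v\|_{\frac{m+a}{2m},m+a,\,Q_\delta(t_0,x_0)\cap(\bR\times\Omega)}\le CM
\qquad\text{for all }t_0\le T,\ x_0\in\overline\Omega.
\]
In particular $|D^jv|\le CM$ for $j\le m$. This controls the H\"older quotients
of points at distance at least $\delta/2$, and the local bound controls the rest.
So $\|v\|_{\frac{m+a}{2m},m+a,\Omega_T}\le CM$, which with \eqref{g} proves
\eqref{main}. Finally, the $D^jv$ are continuous on $\overline{\Omega_T}$, so the
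initial and boundary conditions hold pointwise. \qed

\begin{remark}\label{unbounded}
The theorem also holds for unbounded $\Omega$, provided $G<\infty$ and the
boundary charts have a fixed size and uniformly bounded $C^{m,a}$ norms. Only
Step 2 changes. Let $\omega(x)=\exp(-\sqrt{1+|x-x_*|^2})$. Since
$|D^j\omega^{\pm1}|\le C_j\omega^{\pm1}$, the system for $v$ is equivalent to a
system for $\omega v$ with the same leading coefficients and bounded lower-order
coefficients. Its data have $L_2(\Omega)$ norm at most $C(F+G)$ for each $t$.
Facts (a) and (b) remain valid: the first is proved by a partition of unity, and
the second is a Hilbert space theorem. They give a unique $v$, which is
independent of $x_*$ because any two of the weights are comparable. The first
inequality in \eqref{energy} holds for $\omega v$, uniformly in $x_*\in\Omega$.
Its right-hand side is at most $CM$, and by Gronwall's inequality it is also at
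most $C(T)(F+G)$. Step 3 now applies near each $x_*$ with uniform constants.
\end{remark}

\section{Estimates for non-divergence type systems}\label{sec6}

We prove Theorem \ref{thm2} by applying Proposition \ref{key} to the tangential
derivatives of $u$. Take $H=\bR^d$ in Part I and $H=\bR^d_+$ in Part II.

\subsection{Tangential derivatives and the boundary estimate}
Put
\[
s=2m-1+a,\qquad
M=[f]^*_{a,\cQ_{3R}}+\sum_{j\le2m}\|D^ju\|_{L_\infty(\cQ_{3R})}.
\]
Fix $X_0=(t_0,x_0)\in\overline{\cQ_R}$. Let $\cL_0$ have the coefficients
$A^{\alpha\beta}(t,x_0)$, $|\alpha|=|\beta|=m$, and set
\[
\tilde f=f+(-1)^m(\cL_0-L)u,\qquad h=\tilde f-\tilde f(t,x_0).
\]
The terms of order $2m$ in $(\cL_0-L)u$ are bounded by $CM|x-x_0|^a$, and the
other terms have $C^{a*}$ norm at most $CM$. So $|h|\le CM|x-x_0|^a$ in
$\cQ_{3R}$. If $x_i$ is tangential, then $v=D_iu$ is a solution of
\[
v_t+(-1)^m\cL_0v=D_ih\quad\text{in }\cQ_{3R}.
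\]
Moreover, $N_{3R}(v)\le CM$ and $r^{2m-1}\av{h}_{r,X_0}\le CMr^s$ for $r\le2R$.
By Proposition \ref{key},
\begin{equation}\label{tang}
\|D_iu\|_{\frac s{2m},s,\cQ_R}\le CM.
\end{equation}
The left-hand side controls $[D_iD^{2m-1}u]_{\frac a{2m},a,\cQ_R}$, so Part II is
proved.

\subsection{The interior estimate}
When $H=\bR^d$, \eqref{tang} holds for every $i$. Together with
$u_t=f-(-1)^mLu$, it bounds the left-hand side in Part I by $CM$. It remains to
show that $M\le CM_0$, where $M_0=\|f\|^*_{a,Q_{4R}}+\|u\|_{L_2(Q_{4R})}$. We use
the usual absorption argument with weighted norms. Let
\[
\delta(X)=\frac{4R-|X|}6,\qquad
U=\sup_{X\in Q_{4R}}\sum_{j\le2m}\delta(X)^{\nu+j}|D^ju(X)|<\infty.
\]
Fix $X_0\in Q_{4R}$ and write $\delta_0=\delta(X_0)<1$. Then
$Q_{3\delta_0}(X_0)\subset Q_{4R}$, and $\delta\ge\delta_0/2$ on
$Q_{3\delta_0}(X_0)$. The function
\[
\hat u(t,x)=\delta_0^\nu\,u(t_0+\delta_0^{2m}t,\,x_0+\delta_0x)
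\]
satisfies a system \eqref{nondiv} in $Q_3$, with the same bounds on the
coefficients and with a right-hand side of $C^{a*}$ norm at most $M_0$. Also
$\|\hat u\|_{L_2(Q_3)}\le M_0$, and $|D^j\hat u|\le CU$ in $Q_3$ for $j\le2m$.
Therefore
\[
[D^j\hat u]_{\frac a{2m},a,Q_1}\le C(U+M_0)\qquad(0\le j\le2m).
\]
For $j\ge1$ this follows from \eqref{tang} with $R=1$. For $j=0$ it follows from
the bounds on $D\hat u$ and, through the system, on $\hat u_t$.

Compare $D^j\hat u(0)$ with the integral of $D^j\hat u$ against a nonnegative
function in $C_0^\infty(Q_\varepsilon)$ of unit mass, and integrate by parts $j$
times. This gives
\[
|D^j\hat u(0)|\le C\varepsilon^a(U+M_0)+C_\varepsilon M_0
\qquad(0<\varepsilon<1).
\]
Sum over $j$, take the supremum over $X_0$, and choose $\varepsilon$ small to get
$U\le CM_0$. Since $\delta\ge R/6$ on $Q_{3R}$, it follows that $M\le CM_0$. This
proves Part I. \qed

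\end{document}
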